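\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ren}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{Feigenbaum Universality for Unimodal Mappings\\ with a Flat Critical Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove universality of period doubling for unimodal maps with a flat critical point. The renormalizations of every infinitely renormalizable $S$-unimodal map of infinite criticality converge to one and the same fixed point. It is the limit, constructed by Eckmann--Wittwer and Levin--\'Swi\k{a}tek, of the fixed points of finite order. The degree of flatness plays no role, and no symmetry is needed. In families such as $\beta\exp(-|x-\lambda|^{-s})$, with $s\ge1$ and $\beta$ large, the cascade of superstable parameters converges geometrically, with a ratio which does not depend on the family.
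\end{abstract}

\section{Introduction}
\subsection{Overview of the problem.}
Feigenbaum~\cite{F} and Coullet--Tresser~\cite{CT} observed that the fine structure of a period doubling cascade depends on the family of maps only through the order $\ell$ of the critical point. Their explanation has two parts. Renormalizations converge to a fixed point $H_\ell$, and an unstable eigenvalue at $H_\ell$ gives the rate at which the bifurcations accumulate. For even integers $\ell$ this is a theorem, due to Lanford, Sullivan, McMullen and Lyubich~\cite{La,Su,McM,Ly}. It has been extended to smooth maps~\cite{FMP} and to real orders close to even integers~\cite{CS,GY}.

None of this applies to a critical point like that of $\exp(-|x|^{-s})$, which has no finite order. Such points arise from asymptotic values of transcendental functions. For instance, the second iterate of $it\tan z$ on the real axis reduces by symmetry to the flat unimodal map
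\begin{equation}\label{tan}
x\mapsto t\tanh(t\cot|x|)-\pi/2 ,
\end{equation}
and Chen, Jiang and Keen~\cite{CJK} found a doubling cascade in this family. For $\beta\exp(-|x|^{-s})+c$ with $s\geq 1$ and $\beta$ large, Levin, Shen and van Strien~\cite{LSS} proved that the kneading sequence is monotone in $c$. The problem is whether such cascades are universal, and if so, how many universality classes there are. By analogy with finite order, one might expect the limit to depend on $s$ and on the asymmetry of the critical point.

There is a natural candidate for the limit. Eckmann and Wittwer~\cite{EW}, with computer assistance, and Levin and \'Swi\k{a}tek~\cite{LS}, analytically, showed that $H_\ell$ tends to a flat fixed point $H$ as $\ell\to\infty$. The second paper also proves that $H$ is unique in its class, and that it is quasi-conformally conjugate to a map $\exp(-c(z-a)^{-2})$. These results concern solutions of the fixed point equation. To our knowledge, they have not been followed by a convergence theorem for renormalizations of flat maps, or by a scaling law for flat families.

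\paragraph{Contribution of this paper.}
We show that for period doubling there is exactly one universality class at infinite criticality, and we prove parameter universality in a large class of flat families. We do not treat other combinatorics, and we obtain no rate of convergence.

The starting point is the idea of~\cite{LS}. One rescales at the critical value and inverts $\log f$ instead of $f$. The two inverse branches then remain univalent at infinite criticality, and one can prove rigidity of the resulting towers. We also take from~\cite{LS} the use of presentation functions. The pull-back argument is due to Sullivan~\cite{Su}, the line-field argument to McMullen~\cite{McM}, and the invariant cone of Section~\ref{sec:par} to Eckmann and Epstein~\cite{EE}.

In~\cite{LS} the geometry at the critical point is read off from a parabolic fixed point, which the functional equation provides. A limit of renormalizations satisfies no such equation. A priori it could even be constant on an interval. The main new step is Proposition~\ref{geom}, which recovers this geometry from the way the two branches are attached to each other in the complex plane.

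\subsection{Statement of main results.}
We write $S$ for the Schwarzian derivative. Coordinates are chosen so that the critical value is a minimum, equal to $0$.

\begin{defi}
A \emph{unimodal map} is a continuous map $f:[a',a]\to[0,a]$, $a'<0<a$, with $f(a')=f(a)=a$, which vanishes exactly on an interval $[\xi^-,\xi^+]$, usually a point. Off this interval $f$ is $C^3$, $f'\ne0$ and $Sf\le0$. Let $Q^-$ and $Q^+$ be the left and right inverse branches, and put
\[ P^\pm(w)=Q^\pm(e^w). \]
We say that $f$ has \emph{infinite criticality} if $SP^\pm(w)\to0$ as $w\to-\infty$.
\end{defi}

For $|x|^\ell$ one has $SP^\pm=-1/(2\ell^2)$, which explains the name. For $\exp(-|x|^{-s})$ one has $SP^\pm=(1-s^{-2})/(2w^2)$, so every $s>0$ is allowed. So are $\exp(-e^{1/|x|})$ and, after an affine change of coordinate, the maps~\eqref{tan} with $1<t<\pi$. The two branches of $f$ need not be related in any way.

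Call $f$ \emph{renormalizable} if $f^4(0)<f^2(0)<f^3(0)<\xi^-$ and $\xi^+<f(0)$. Then $f$ has a fixed point $p$ between $f^2(0)$ and $f^3(0)$, and $f^2$ is unimodal on an interval $[p',p]$. If this can be repeated forever, $f$ is \emph{infinitely renormalizable}. We then write $f_n=f^{2^n}$, mark the objects attached to $f_n$ with the index $n$, and put $b_n=f_n(0)$, $d_n=f_n(b_{n+1})$. Thus
\begin{equation}\label{order}
0<b_{n+1}<p_n<d_n<\xi_n^-\le\xi_n^+<b_n .
\end{equation}
The $n$-th renormalization is $\Ren^nf(x)=f_n(b_nx)/b_n$.

\begin{theo}\label{A}
Let $f$ be an infinitely renormalizable unimodal map of infinite criticality. Then $\Ren^nf$ converges uniformly on $[0,1]$ to the period doubling fixed point $H$ of~\cite{LS}. In particular, $b_n/b_{n+1}\to\tau:=1/H(1)$.
\end{theo}

A \emph{Pick function} on $\CC\setminus[r,\infty)$ is a holomorphic function there which is real on $(-\infty,r)$ and maps the upper half-plane into itself.

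Let $h$ be a function with a minimum $h(0)=0$, whose branches $P^+$ and $-P^-$ extend to Pick functions on $\CC\setminus[0,\infty)$ tending to $0$ at $-\infty$. An example is $\exp(-|x|^{-s})$ with $s\ge1$, possibly with different exponents on the two sides. Consider
\[ f_\lambda(x)=\beta\,h(x-\lambda). \]
For large $\beta$ these maps form a full unimodal family as $\lambda$ runs over a small interval $(0,\lambda^*]$. Hence some $f_{\lambda_\infty}$ is infinitely renormalizable, see~\cite{MS}. Let $\lambda_n$ be the largest parameter below $\lambda_\infty$ for which the critical point has period $2^{n+1}$.

\begin{theo}\label{B}
There is a constant $\delta>1$ such that, for every such $h$ and all sufficiently large $\beta$,
\[ \lim_{n\to\infty}\frac{\lambda_\infty-\lambda_n}{\lambda_\infty-\lambda_{n+1}}=\delta . \]
\end{theo}

\subsection{Plan of the proof.}
\begin{defi}
A \emph{tower} consists of numbers $b_n>0$, with $b_0=1$, and functions $P_n^\pm$, $n\in\ZZ$, with the following properties.
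\begin{enumerate}
\item[(T1)] $P_n^+$ and $-P_n^-$ are univalent Pick functions on $\CC\setminus[\log b_{n-1},\infty)$ and $\CC\setminus[\log b_{n-2},\infty)$, respectively.
\item[(T2)] $P_{n+1}^\mp=P_n^-\circ\log\circ P_n^\pm$.
\item[(T3)] The maps $P_n^\pm\circ\log$ are the inverse branches of a renormalizable map $f_n$ with $f_n(0)=b_n$.
\item[(T4)] The numbers $\tau_n=b_n/b_{n+1}\ge4/3$, $|f_n'(0)|$ and $f_n'(b_n)$ are bounded away from $0$ and $\infty$.
\end{enumerate}
\end{defi}

\begin{theo}\label{C}
Let $f$ be as in Theorem~\ref{A}. Every sequence $n_k\to\infty$ has a subsequence along which the maps $(f_{n_k+n})_{n}$, rescaled by $b_{n_k}$, converge to a tower.
\end{theo}

\begin{theo}\label{D}
Any two towers coincide.
\end{theo}

These two statements imply that $\Ren^nf$ converges to a limit independent of $f$. The map $H$ of~\cite{LS} is unimodal in our sense. Its branches $P^\pm$ are univalent in a left half-plane, so $SP^\pm=O(w^{-2})$. Since $\Ren H=H$, the limit is $H$. This proves Theorem~\ref{A}.

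Theorem~\ref{C} is proved in Section~\ref{sec:lim}, Theorem~\ref{D} in Sections~\ref{sec:dyn} and~\ref{sec:rig}, and Theorem~\ref{B} in Section~\ref{sec:par}. Constants $c,C>0$, and those implied by $\asymp$, never depend on the level $n$.

\section{Limits of renormalization}\label{sec:lim}
Let $f$ be as in Theorem~\ref{A}. The inverse branches satisfy
\begin{equation}\label{rec}
Q_{n+1}^-=Q_n^-\circ Q_n^+,\qquad Q_{n+1}^+=Q_n^-\circ Q_n^- .
\end{equation}
By induction, for $n\ge2$ the branch $Q_n^+$ is defined on $(0,b_{n-1})$ and $Q_n^-$ on $(0,b_{n-2})$. Both have non-negative Schwarzian derivative. Recall that if $SQ\ge0$, then $Q$ does not expand the hyperbolic metric of intervals, and $|Q'|^{-1/2}$ is concave.

\subsection{Bounds}
Put $\sigma_n=p_n/b_n$, so that $\tau_n=b_n/b_{n+1}>1/\sigma_n$.

\begin{lem}\label{low}
For all large $n$ we have $\sigma_n<3/4$.
\end{lem}
\begin{proof}
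Rescale so that $b_n=1$, and let $\sigma=\sigma_n$, $R=1/\sigma_{n-1}$. The map $Q_n^-$ sends $(0,R)$ into $(-\infty,1)$ and $(\sigma,1)$ onto $(0,\sigma)$. Comparing hyperbolic lengths,
\[ \frac1{1-\sigma}\le\frac{R-\sigma}{\sigma(R-1)},\qquad\mbox{that is,}\qquad(2\sigma-1)(R-1)\le(1-\sigma)^2 . \]
So $\sigma_n\ge3/4$ implies $1-\sigma_{n-1}\le(1-\sigma_n)/2$. Iterating, we get $1-\sigma_1\le2^{1-n}$, which fails for large $n$.
\end{proof}

\begin{prop}\label{bounds}
The numbers $\tau_n$, $D_n:=|f_n'(0)|$ and $f_n'(b_n)$ are bounded away from $0$ and $\infty$.
\end{prop}
\begin{proof}
The Schwarzian of $u\mapsto Q_0^\pm(u^8)$ is $(64\,SP_0^\pm+\frac12)/u^2$, which is positive for small $u$. Since $b_n\to0$, the maps $q(u)=Q_n^\pm(u^8)$ have $Sq\ge0$ on their whole domains for large $n$. Put $A_n^\pm(y)=y|(Q_n^\pm)'(y)|$. Concavity of $|q'|^{-1/2}$ gives
\begin{equation}\label{koebe}
c\,(y/y')^{1/8}\le A_n^\pm(y)/A_n^\pm(y')\le(y'/y)^{1/8}
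\end{equation}
whenever $y<y'$ and $y'$ is at most $3/4$ of the right endpoint of the domain.

Let $m_n=|f_n'(p_n)|=p_n/A_n^-(p_n)$, and note that $D_n=b_n/A_n^-(b_n)$. Inserting~\eqref{koebe} into $p_n=\int_{p_n}^{b_n}A_n^-(y)\,dy/y$, we obtain
\begin{equation}\label{Dm}
c\,\sigma_n^{-1}\le D_n\le8\,\sigma_n^{-9/8},\qquad m_n\le C\sigma_n^{-1/8}.
\end{equation}
The right branch of $f_n$ fixes $p_{n-1}>b_n$ with multiplier $m_{n-1}^2$. So~\eqref{koebe}, with $y=b_{n+1}$ and $y'=p_{n-1}$, yields
\begin{equation}\label{ratio}
D_{n+1}/D_n=f_n'(b_n)=b_{n+1}/A_n^+(b_{n+1})\le Cm_{n-1}^2\tau_n^{-7/8}.
\end{equation}
Together, these estimates give $\sigma_{n+1}^{-1}\le C(\sigma_n\sigma_{n-1})^{-1/4}$. Hence $\sigma_n^{-1}$ is bounded. By~\eqref{Dm}, $D_n\asymp1$ and $m_n\le C$. Now~\eqref{ratio} shows that $f_n'(b_n)\asymp1$ and $\tau_n\le C$.
\end{proof}

\subsection{Limit maps}
We prove Theorem~\ref{C}. By Proposition~\ref{bounds} and concavity, the rescaled branches $Q^\pm_{n_k+n}$ converge in $C^1_{\rm loc}$ to diffeomorphisms, along a subsequence and for all $n$. The rescaled maps $f_{n_k+n}$ then converge uniformly, because they are small between $Q^-(y)$ and $Q^+(y)$ when $y$ is small.

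Properties (T2) and (T4) pass to the limit, and so do the inequalities~\eqref{order}. Indeed, $b_{n+1}=d_n$ would force $b_{n+2}=b_{n+1}$, while $d_n=\xi_n^-$ or $b_n=\xi_n^+$ would force some $b_m$ to vanish. It remains to check (T1). By (T2) it is enough to treat the left branches.

\paragraph{Small intervals.}
Let $Y\subset(0,b_{n-2})$ be a compact interval which has a fixed position at scale $b_n$ and contains the gap $\gamma_n=(b_{n+1},d_n)$. By the above, $|\gamma_n|\asymp b_n$. Let $N=2^n$ and
\[ J_i=f^i(Q_n^-(Y))=W_i(Y),\qquad 0\le i\le N, \]
where $W_i$ is a composition of $N-i$ inverse branches of $f$. The maps $W_i$ have bounded distortion on $Y$.

Since $Q_n^-(\gamma_n)\subset\gamma_n$, we have $W_i(\gamma_n)\subset f^i(\gamma_n)$ for $i<N$. The intervals $f^i(\gamma_n)$, for $n\ge0$ and $0\le i<2^n$, are the gaps between the intervals of successive renormalization cycles. So they are pairwise disjoint, and
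\begin{equation}\label{small}
\sum_i|J_i|\to0\qquad\mbox{as }n\to\infty .
\end{equation}

Let $\Lambda_i=\log J_i$ and $\varepsilon_i=|\Lambda_i|^2\sup_{\Lambda_i}|SP_0^\pm|$ for $1\le i\le N$. We claim that $\sum\varepsilon_i\to0$. Given $0<\eta<1/4$, choose $T$ with $|SP_0^\pm|\le\eta$ on $(-\infty,-T]$. Call $i$ \emph{deep} if $\Lambda_i$ lies in this half-line. By~\eqref{small}, the other indices contribute $o(1)$. For $\log y\le-T$ we have $SQ_0^\pm(y)\ge1/(4y^2)$. The chain rule for $S$ and the Cauchy--Schwarz inequality give
\[ \sum_{i\ {\rm deep}}|\Lambda_i|^2\le|Y|\int_Y\sum_{i\ {\rm deep}}(W_i'/W_i)^2\le4|Y|\int_YSQ_n^-\le C . \]
The last bound holds because $SQ_n^-=-2\phi''/\phi$, where $\phi=|(Q_n^-)'|^{-1/2}$ is concave and positive on $(0,b_{n-2})$. So the deep indices contribute at most $C\eta$, and the claim follows.

\paragraph{Approximation by Pick functions.}
On $\Lambda_N$, the map $P_n^-$ is an alternating composition of logarithms and of branches $P_0^\pm:\Lambda_i\to J_{i-1}$. Replace each such branch by the M\"obius map which agrees with it at the endpoints and the midpoint of $\Lambda_i$. This changes it by $O(\varepsilon_i)$ in the hyperbolic metric of $J_{i-1}$. M\"obius maps and logarithms do not expand hyperbolic metrics of intervals. Hence the whole composition changes by $O(\sum\varepsilon_i)=o(1)$.

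The new composition is univalent on $(\CC\setminus\RR)\cup\operatorname{int}\Lambda_N$ and interchanges the two half-planes. After rescaling, such maps form a normal family, so the limit of $P_n^-$ has the same properties. Letting $Y$ exhaust the domain, we obtain (T1). This proves Theorem~\ref{C}.

\section{Dynamics of towers}\label{sec:dyn}
Fix a tower. By (T4) and Koebe's theorem, its rescaled shifts form a precompact family, and their limits are towers by the argument above. So the strict inequalities in~\eqref{order} hold with margins comparable to $b_n$.

\subsection{Real dynamics}
A Pick function with a finite limit at $-\infty$ is a Stieltjes transform, see~\cite{SSV}. Thus
\begin{equation}\label{stieltjes}
P_n^\pm(w)=\xi_n^\pm\pm\int_r^\infty\frac{d\nu(t)}{t-w},\qquad\nu\ge0,
\end{equation}
with $r=\log b_{n-1}$ for $P_n^+$ and $r=\log b_{n-2}$ for $P_n^-$. In particular,
\begin{equation}\label{mono}
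(r-w)\,|P_n^\pm(w)-\xi_n^\pm|\quad\mbox{is non-increasing in } w<r .
\end{equation}
Let $L_n=\log(b_{n-2}/b_n)$. Since $P_n^-(\log b_n)=0$, it follows that
\begin{equation}\label{left}
|P_n^-(\log b_n+u)|\le\frac{b_n|u|}{L_n-u}\qquad\mbox{for }u<L_n .
\end{equation}

\begin{lem}\label{real}
We have $\tau_n>3$. Moreover, there is $\Lambda>1$ such that $|xf_n'(x)/f_n(x)|\ge\Lambda$ for $x\in[p_n,p_{n-1}]\setminus[\xi_n^-,\xi_n^+]$.
\end{lem}
\begin{proof}
Let $\sigma=\sup_n\sigma_n<1$. Then $L_n\ge2\log(1/\sigma)$. By~\eqref{left} with $u=\log\sigma_n$,
\[ \sigma_n\le\frac{\log(1/\sigma_n)}{2\log(1/\sigma)+\log(1/\sigma_n)} . \]
Hence $\sigma\le1/3$ and $\tau_n>3$.

The increasing branch of $f_{n+1}$ fixes $p_n$. It moves $b_{n+1}<p_n$ to the left and $\xi_n^->p_n$ to the right. By the minimum principle for non-positive Schwarzian derivative, $m_n^2=f_{n+1}'(p_n)>1$. By compactness, $m_n\ge\Lambda>1$.

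The map $u\mapsto\log f_n(e^u)$ has negative Schwarzian derivative. The modulus of its derivative is $m_n$ at $\log p_n$ and $m_{n-1}^2$ at $\log p_{n-1}$, and it tends to $\infty$ at $\log\xi_n^\pm$. A second application of the minimum principle finishes the proof.
\end{proof}

\subsection{The critical point}
Take a base point $w_*\le\log b_{n-1}$ with $|w_*-\log b_n|\le C$, and set
\[ F^\pm(z)=\pm\frac{P_n^\pm(w_*-z)-\xi_n^\pm}{b_n}=\int_0^\infty\frac{d\nu^\pm(s)}{s+z}. \]
Below, constants may depend on a fixed number $\kappa>0$.

\begin{prop}\label{geom}
We have $\xi_n^-=\xi_n^+=:\xi_n$. For $x\ge\kappa$,
\begin{equation}\label{doubling}
F^+(x)\asymp F^-(x),\qquad c\le-\frac{x(F^\pm)'(x)}{F^\pm(x)}\le1-c .
\end{equation}
\end{prop}
\begin{proof}
Let $t\ge0$ and $w=w_*+t$. Choose $m\le n$ with $|w-\log b_m|\le C$. By compactness, $P_m^+(w+i)$ and $P_m^-(w-i)$ lie at a bounded hyperbolic distance from each other in the upper half-plane. By (T2), the pair $P_n^\pm$ is obtained from the pair $P_m^\pm$ by composing with a single real-symmetric holomorphic map of $\CC\setminus\RR$ into itself. By the Schwarz lemma, $P_n^+(w+i)$ and $P_n^-(w-i)$ are also at a bounded hyperbolic distance. In terms of
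\[ F=\frac{\xi_n^+-\xi_n^-}{b_n}+F^++F^- \]
this means that
\begin{equation}\label{bridge}
\Im F^+\asymp\Im F^-\quad\mbox{and}\quad|\Re F|\le C|\Im F|\qquad\mbox{on }\{-t+i:t\ge0\}.
\end{equation}

The functions $\theta=-\arg F$ and $\theta^*=\arg z-\theta$ are non-negative and harmonic in the upper half-plane, and they vanish on the positive axis. By~\eqref{bridge}, both are at least $c$ on a half-line $\{-t+i:t\ge t_0\}$. In the domain $\Im z>1$, this half-line has harmonic measure at least $1/4$ from $iy$ for large $y$. So $\theta(iy)$ and $\theta^*(iy)$ are at least $c/4$.

By Harnack's inequality and its boundary version, the normal derivatives of $\theta$ and $\theta^*$ at $x\ge\kappa$ are at least $c'/x$. These derivatives are $-F'/F$ and $1/x+F'/F$. Therefore
\begin{equation}\label{power}
M^{-1+c'}\le F(Mx)/F(x)\le M^{-c'}\qquad\mbox{for } M\ge1,\ x\ge\kappa .
\end{equation}
In particular $F(\infty)=0$, that is, $\xi_n^-=\xi_n^+$.

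For $s\ge0$ and $x\ge\kappa$, splitting the integral at $t=s/2$ shows that
\[ \int_0^\infty\frac{dt}{(1+(s-t)^2)(t+x)}\asymp\frac1{s+x}. \]
Hence $F^\pm(x)\asymp\int_0^\infty|\Im F^\pm(-t+i)|\,dt/(t+x)$, and~\eqref{bridge} gives $F^\pm(x)\asymp F(x)$. By~\eqref{power}, for a fixed large $M$,
\[ 2F^\pm(x)/M\le F^\pm(Mx)\le F^\pm(x)/2 . \]
Since $F^\pm$ is convex and $xF^\pm$ is concave, this implies~\eqref{doubling}.
\end{proof}

\begin{coro}\label{cplx}
Let $E=\log F^\pm$. For $\Re z\ge\kappa$,
\[ |zE'(z)|\le\frac\pi2,\qquad\Re(-zE'(z))\ge c,\qquad|\Im E(z)|\le\frac\pi2-c . \]
Moreover, $|\Im E(z)|\ge c$ if $|\arg z|\ge\pi/4$.
\end{coro}
\begin{proof}
By the exponential representation of Stieltjes transforms~\cite{SSV}, there is a function $0\le\vartheta\le1$ with
\begin{equation}\label{phase}
-E'(z)=\int_0^\infty\frac{\vartheta(t)\,dt}{(t+z)^2},\qquad-\Im E(z)=\int_0^\infty\frac{\vartheta(t)\Im z}{|t+z|^2}\,dt .
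\end{equation}
Put $x=|z|$. By~\eqref{doubling}, the mean of $\vartheta$ with respect to the probability measure $x\,dt/(t+x)^2$ lies in $[c,1-c]$.

The first estimate follows from $|t+z|^2\ge t^2+x^2$. The second follows from $\Re\frac{z}{(t+z)^2}\ge\frac{2tx^2}{(t+x)^4}$. For the other two, note that $|\Im E|\le|\arg z|$, with equality when $\vartheta\equiv1$. When $|\arg z|\ge\pi/4$, the kernel $|\Im z|/|t+z|^2$ is comparable to $x/(t+x)^2$.
\end{proof}

\subsection{Complex dynamics}
A \emph{branch} of level $n$ is a map
\[ B(z)=P_n^\pm(\log z+2\pi il),\qquad l\in\ZZ, \]
where $\log$ is the principal logarithm. It is univalent on each half-plane and takes non-real values there. By (T2), a branch of level $n+1$ is a composition of two branches of level $n$.

A \emph{step} takes a non-real point $z=P_n^\pm(w)$ to $e^w$. The corresponding branch contracts the hyperbolic metric of $\CC\setminus\RR$ at $e^w$ by a factor of at most $|\sin\Im w|/|\Im w|$. Call $z$ \emph{exceptional} if it is real, or if some chain of steps takes it to $\RR$. Exceptional points lie on countably many analytic arcs.

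\begin{prop}\label{expand}
There is $c_0>0$ such that, for every non-exceptional $z$, one can find maps $g_k$ and points $w_k$ with $|\Im w_k|\ge c_0$ as follows. Each $g_k$ is some $P_n^\pm$ followed by finitely many branches, and
\[ r_k:=|g_k'(w_k)\Im w_k|\to0,\qquad|g_k(w_k)-z|=O(r_k). \]
\end{prop}
\begin{proof}
Call a step \emph{good} if $|\Im w|\ge c_0$. Suppose that a chain of steps from $z$ contains infinitely many good ones. Then we let $g_k$ invert the chain up to the $k$-th good step, so that $g_k(w_k)=z$. Each good step contributes a definite contraction, and $r_k\to0$. We therefore look for good steps. We choose small constants $\varepsilon$, $\eta$ and $c_0$, in this order.

Let $x=P_n^\pm(w_0)$ with real $w_0\le\log p_{n-1}$. Then $P_n^\pm$ is univalent on the disk of radius $\log b_{n-1}-w_0\ge1$ about $w_0$. By~\eqref{doubling}, this radius is comparable to $|x-\xi_n|/|(P_n^\pm)'(w_0)|$. By Koebe's theorem and real symmetry, every $z$ with $|z-x|\le2\varepsilon|x-\xi_n|$ equals $P_n^\pm(w)$, where
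\begin{equation}\label{imw}
|\Im w|=(1+O(\varepsilon))\,|\Im z|/|(P_n^\pm)'(w_0)| .
\end{equation}

\emph{Arbitrary points.} Apply~\eqref{imw} with $x=0$ and a level $n$ for which $|z|\asymp\varepsilon\xi_n$. We get a step with $|\Im w|\asymp\varepsilon|\Im z|/|z|$. It is good if $|\Im z|/|z|$ is bounded below and $c_0$ is small. Any step which is not good leads to a point with $|\arg z|<c_0$.

\emph{Points with $|\arg z|<c_0$.} Let $x=\Re z\in[p_n,p_{n-1}]$. Suppose that $|\Im z|\le\varepsilon|x-\xi_n|$. By~\eqref{imw} and Lemma~\ref{real}, there is a step with $|\Im w|\ge\Lambda^{1/2}|\arg z|$. Either it is good, or it multiplies $|\arg z|$ by at least $\Lambda^{1/2}$. So after finitely many steps we make a good one, or we enter one of the sets
\[ S_n=\{z:|\Im z|>\varepsilon|\Re z-\xi_n|,\ |z-\xi_n|<\eta b_n\}. \]

\emph{Points of $S_n$.} We apply $f_{n-1}$. It is univalent on a disk of radius $\asymp b_n$ about $\xi_n$, has derivative $\asymp1$ there, and sends $\xi_n$ to $\xi_{n-1}$. Suppose that the image $z'$ is not in $S_{n-1}$. For small $\eta$ we still have $|\Im z'|\ge\frac\varepsilon2|\Re z'-\xi_{n-1}|$. There are two possibilities.
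\begin{itemize}
\item $|z'-\xi_{n-1}|\ge\eta b_{n-1}$. Then $|\Im z'|/|z'|$ is bounded below.
\item $|\Im z'|\le\varepsilon|\Re z'-\xi_{n-1}|$. Then~\eqref{imw} gives a step with $|\Im w|\ge c\varepsilon$.
\end{itemize}
In both cases there is a good step from $z'$.

One case remains: some point $z_0$ of the chain has images $z_j\in S_{n-j}$ for all $j$. Write $z_0=\Psi_j(z_j)$, where $\Psi_j$ is the composition of the corresponding branches. For even $j$, (T2) gives $\Psi_j\circ P_{n-j}^+=P_n^+$.

By Corollary~\ref{cplx}, we can choose $K_j\ge1$ and a sign so that
\[ \omega_j=\log b_{n-j}-K_j(1\pm i) \]
has two properties. The point $P_{n-j}^+(\omega_j)$ lies at a bounded hyperbolic distance from $z_j$, and the hyperbolic derivative of $P_{n-j}^+$ at $\omega_j$ is $\asymp1$. Koebe's theorem for $\Psi_j$ then gives
\[ |P_n^+(\omega_j)-z_0|\le Cr_j,\qquad r_j:=|(P_n^+)'(\omega_j)\Im\omega_j|\le C|\Im z_0| . \]
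The points $\omega_j$ tend to $\infty$. If $r_j$ did not tend to $0$, the univalent map $P_n^+$ would send infinitely many disjoint hyperbolic unit disks to a bounded region, each image containing a disk of a fixed radius. This is impossible. So we may take $w_j=\omega_j$, and let $g_j$ be $P_n^+$ followed by the branches which lead from $z_0$ back to $z$.
\end{proof}

Let $Z$ be the set of points obtained from the values $P_n^\pm(\log b_m+2\pi il)$, $l\neq0$, by applying finitely many branches.

\begin{coro}\label{dense}
The set $Z$ is dense in $\CC$.
\end{coro}
\begin{proof}
Some point $w_k'=\log b_m+2\pi il$, $l\ne0$, lies at a bounded hyperbolic distance from $w_k$. Then $g_k(w_k')\in Z$ and $g_k(w_k')\to z$.
\end{proof}

\section{Rigidity}\label{sec:rig}
We now prove Theorem~\ref{D}. Consider two towers, and mark the objects of the second one with hats.

\subsection{Quasi-conformal equivalence}
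\paragraph{Two configurations.}
Define the \emph{tracts}
\[ T_n^\pm(\rho)=P_n^\pm(\{\Re w\le\log\rho\}). \]
By~\eqref{stieltjes}, each tract lies in the closed disk whose diameter is its real trace. By Corollary~\ref{cplx}, $P_n^\pm(w)\to\xi_n$ as $w\to\infty$ in this half-plane. For a small fixed $\varepsilon$, put $\varrho_n=(1+\varepsilon)b_n$ and $\rho_n=(1-\varepsilon)b_{n-1}$. We use two configurations of an outer disk with pieces inside it.
\begin{enumerate}
\item[(I)] The outer disk is $D(0,\varrho_n)$. The pieces are $\overline{D}(0,\varrho_{n+1})$ and $T_n^\pm(\varrho_{n+1})$.
\item[(II)] The outer disk is $D(0,\rho_n)$. The pieces are $T_n^\pm(\rho_n)$.
\end{enumerate}
The tracts lie at a distance $\asymp b_n$ from the outer circle, and from the inner disk in (I). It suffices to check this on the real line.

In (I), the left tract lies to the right of $p_n>\varrho_{n+1}$. The right tract ends before $(1+\varepsilon/2)b_n$, by~\eqref{mono} and $\log(b_{n-1}/b_{n+1})>2\log3$. In (II), the right tract ends before $\xi_{n-1}<(1-2\varepsilon)b_{n-1}$. By~\eqref{left}, the left tract ends at a point of modulus at most $b_n\log\tau_{n-1}\le b_{n-1}/e$.

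\begin{lem}\label{interp}
There is $K$ such that, for each $n$ and each type, some real-symmetric $K$-quasi-conformal homeomorphism $\chi$ of $\CC$ maps the configuration of the first tower onto that of the second, in the following way. It is linear with positive slope outside the outer disk, and on the inner disk in (I). On the tracts $T_n^\pm(\rho)$ it satisfies
\[ \chi(P_n^\pm(w))=\hat P_n^\pm(w+\log(\hat\rho/\rho)). \]
\end{lem}
\begin{proof}
Rescale both outer disks to the unit disk. Parametrize the tracts as $\xi\pm F^\pm(z)$ and $\hat\xi\pm\hat F^\pm(z)$, where $z=\log\rho+\kappa-w$, $\Re z\ge\kappa$, and $\kappa<\varepsilon$ is fixed.

For $s\in[0,1]$, interpolate linearly between $\xi$ and $\hat\xi$, getting $\xi_s$, and between the two inner radii. Put
\[ F_s^\pm=(F^\pm)^{1-s}(\hat F^\pm)^s . \]
By~\eqref{phase}, $F_s^\pm$ is again a Stieltjes transform, and it satisfies~\eqref{doubling} and Corollary~\ref{cplx}. Since $F_s^\pm(\kappa)\le(1-s)F^\pm(\kappa)+s\hat F^\pm(\kappa)$, the intermediate configurations have the same margins.

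View the pieces and the exterior of the unit disk in the coordinate $\log(\zeta-\xi_s)$ on the cylinder $\CC/2\pi i\ZZ$. We compare the distance between two of their points with the difference of their velocities in $s$.
\begin{itemize}
\item On one tract, the distance is at least $c|\log z-\log z'|$. This is because $\Re(-zE')\ge c$, $|\Im E|<\pi/2$, and the image of $\{\Re z\ge\kappa\}$ under $\log$ is convex. The velocity is $V^\pm=\log(\hat F^\pm/F^\pm)$, and it is Lipschitz in $\log z$.
\item On different tracts, the distance is at least $c(1+|\log z-\log z'|)$, because $|\Im E|\le\pi/2-c$ and $|F_s^+(z)|\asymp|F_s^-(z)|$. Also, $V^+-V^-$ is bounded.
\item On the inner disk and on the exterior, the velocity is bounded and Lipschitz. A tract point lies at a distance at least $c(1+|\log z|)$ from these sets, and $|V^\pm(z)|\le C(1+|\log z|)$.
\end{itemize}
So the velocity is uniformly Lipschitz on the whole moving set.

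Consequently, the passage from $s$ to a nearby $s'$ has the form $\mathrm{id}+u$, where $u$ is Lipschitz with constant $C|s-s'|$. Extend the real and imaginary parts of $u$ to the cylinder with the same Lipschitz constants, and symmetrize under conjugation. If $|s-s'|$ is smaller than a fixed number, then $\mathrm{id}+u$ is a $2$-bi-Lipschitz homeomorphism of the cylinder. A bounded number of such maps takes us from $s=0$ to $s=1$, and their composition gives $\chi$.
\end{proof}

\begin{prop}\label{conj}
There is a real-symmetric quasi-conformal homeomorphism $\varphi$ of $\CC$, fixing $0$ and $1$, such that $\varphi\circ B=\hat B\circ\varphi$ on $\CC\setminus\RR$ for every branch $B$.
\end{prop}
\begin{proof}
Let $\psi$ be a real-symmetric quasi-conformal map which fixes $0$ and is increasing on $\RR$. Let $\tilde\psi$ be its real-symmetric lift by $\exp$. The \emph{pull-back} of $\psi$ to the tracts of level $n$ is $\hat P_n^\pm\circ\tilde\psi\circ(P_n^\pm)^{-1}$. If $\psi$ is linear outside $D(0,\rho)$ with slope $\hat\rho/\rho$, the pull-back agrees with $\chi$ on $\partial T_n^\pm(\rho)$. These boundaries consist of analytic arcs and one point, so they are removable.

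\emph{The critical orbit.} Fix $N$, and let $\psi_N(z)=(\hat b_N/b_N)z$. For $n<N$ define $\psi_n$ inductively, using configuration (I). It equals $\psi_{n+1}$ on the inner disk, the pull-back of $\psi_{n+1}$ on the tracts, and $\chi$ elsewhere. All these maps are $K$-quasi-conformal. By induction,
\[ \psi_n(f_n^j(0))=\hat f_n^j(0)\qquad\mbox{for }0\le j\le2^{N-n}. \]
Indeed, for even $j$ the point $f_n^j(0)=f_{n+1}^{j/2}(0)$ lies in the inner disk. For odd $j$, it is mapped by $f_n$ to $f_{n+1}^{(j+1)/2}(0)$. So it lies in a tract, which by~\eqref{order} is the same one for both towers.

Let $N\to\infty$, and then change the limit by a radial stretch on $\varrho_n\le|z|\le\rho_n$. We obtain a map $\varphi_{n,0}$ which matches the two orbits of $0$ at level $n$ and is linear with slope $\hat\rho_n/\rho_n$ outside $D(0,\rho_n)$. Its dilatation is bounded independently of $n$.

\emph{Preimages.} Now use configuration (II). Let $\varphi_{n,k+1}$ be the pull-back of $\varphi_{n,k}$ on the tracts, and $\chi$ elsewhere. These maps are uniformly quasi-conformal, and they still match the orbits of $0$. For branches of level $n$ they satisfy
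\[ \varphi_{n,k+1}\circ B=\hat B\circ\varphi_{n,k}\qquad\mbox{on }D(0,\rho_n)\setminus\{0\}. \]

Each point of $Z$ is the image of some $b_m$ under a word in the branches. For all sufficiently negative $n$, this word can be rewritten in branches of level $n$, in the same way for both towers. So, for large $k$, the map $\varphi_{n,k}$ sends the point to the corresponding point of $\hat Z$. Let $\varphi$ be a limit as $k\to\infty$ and then $n\to-\infty$. It satisfies $\varphi\circ B=\hat B\circ\varphi$ on $Z$, and hence on $\CC\setminus\RR$ by Corollary~\ref{dense}.
\end{proof}

\subsection{Invariant line-fields}
Let $\mu$ be the Beltrami coefficient of $\varphi$. For a holomorphic map $g$, write $g^*\mu=(\mu\circ g)\,\overline{g'}/g'$. By Proposition~\ref{conj}, $\mu$ is invariant under all branches, and
\begin{equation}\label{periodic}
(P_n^\pm)^*\mu=\exp^*\mu\qquad\mbox{almost everywhere.}
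\end{equation}
Suppose that $\mu$ does not vanish almost everywhere. Choose a non-exceptional Lebesgue point $z$ with $\mu(z)\ne0$, and apply Proposition~\ref{expand}.

\paragraph{Construction of a continuous field.}
By Koebe's theorem, the mean of $|\mu\circ g_k-\mu(z)|$ over a hyperbolic disk of any fixed radius about $w_k$ tends to $0$. The Euclidean unit disks centered at the points $\log\xi_m+2\pi il$, $l\neq0$, have bounded overlap. They fill a definite proportion of such a hyperbolic disk, if its radius is large. Hence the mean also tends to $0$ over one of these unit disks, centered at $w_k'=\log\xi_{m_k}+2\pi il_k$, say.

On this disk $\exp^*\mu=g_k^*\mu$, and the functions $g_k'/|g_k'(w_k')|$ form a normal family with non-vanishing limits. Rescale the tower by $b_{m_k}$ and pass to a subsequence. Then $\mu(b_{m_k}\,\cdot)$ converges in $L^1$, near the limit $\xi$ of the rescaled critical points, to a continuous non-vanishing function $\mu_\infty$. The rescaled maps $P_{m_k}^+$ converge to the right branch $P$ of a tower.

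\paragraph{Absence of continuous fields.}
We have $P(w)\to\xi$ uniformly as $\Re w\to-\infty$. By~\eqref{periodic}, $P^*\mu_\infty$ is $2\pi i$-periodic in a left half-plane. Since $P'>0$ on the real axis, $2\arg P'(x+2\pi ij)$ tends to $0$ modulo $2\pi$ as $x\to-\infty$, uniformly in $j$. By Koebe's theorem, $\arg P'$ varies by $O(1/|x|)$ between consecutive points $x+2\pi ij$.

So $|\arg P'|<\pi/4$ in some left half-plane, and $(P')^2$ has positive real part there. Harnack's inequality gives $P'(x)\ge c|x|^{-1/2}$. This contradicts the boundedness of $P$ at $-\infty$.

Thus $\varphi$ is conformal, and so it is the identity. The two towers have the same branches, which proves Theorem~\ref{D}.

\section{Universality in the parameter space}\label{sec:par}
We now prove Theorem~\ref{B}. Let $f=f_\lambda$, write $\partial=-\partial/\partial\lambda$, and put $b_{-1}=b_{-2}=1$. If $\beta$ is large, then $b_0<e^{-2}$ and $Q_0^+(1)<1$ for $0<\lambda\le\lambda_\infty$. By~\eqref{rec}, as long as $f_0,\dots,f_{n-1}$ are renormalizable, $P_n^+$ and $-P_n^-$ are Pick functions on the domains listed in (T1). So \eqref{stieltjes}--\eqref{left} hold for them. They also give $SP_0^\pm=O(w^{-2})$, so that Theorem~\ref{A} applies to $f_{\lambda_\infty}$.

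\subsection{An invariant cone}
The vector fields $v_n=\partial f_n/f_n'$ satisfy $v_0=1$ and
\begin{equation}\label{var}
v_{n+1}(x)=v_n(x)+v_n(f_n(x))/f_n'(x).
\end{equation}
Let $\mathcal K$ be the cone of non-negative, non-increasing $C^1$ functions, on $[0,b_n]$ or on $[0,1]$ according to the context. The following lemma applies both to our family and to the tower of $H$.

\begin{lem}\label{cone}
Suppose that $b_{n-2}>e^2b_n$ and $\xi_n\le b_n$. Then $f_n''>0$ on $[0,\xi_n)$, $p_n<b_n/e$ and $D_n>e-1$. Suppose, in addition, that $f_n$ is renormalizable. Then $\tau_n>e$, formula~\eqref{var} preserves $\mathcal K$, and
\[ v_{n+1}(0)/b_{n+1}\ge1.1\,v_n(0)/b_n\qquad\mbox{for }v_n\in\mathcal K . \]
\end{lem}
\begin{proof}
Let $P=P_n^-$ and $w\le\log b_n$. By~\eqref{stieltjes}, $P''/P'\le2/(\log b_{n-2}-w)<1$. Since $f_n''/f_n=(1-P''/P')/(P')^2$, the left branch is strictly convex.

If $\sigma_n\ge1/e$, then~\eqref{left} gives $\sigma_n\le1/3$, which is absurd. So $p_n<b_n/e$, and by convexity $D_n\ge(b_n-p_n)/p_n>e-1$.

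Now let $f_n$ be renormalizable. Then $b_{n+1}<p_n$, so $\tau_n>e$. Also $m_n>1$, as in Lemma~\ref{real}, so $|f_n'|>1$ on $[0,b_{n+1}]$ by convexity. On this interval $f_n(x)>x$. Hence, for $v_n\in\mathcal K$,
\[ v_{n+1}\ge v_n\Bigl(1-\frac1{|f_n'|}\Bigr),\qquad v_{n+1}'=v_n'+v_n'\circ f_n-(v_n\circ f_n)\frac{f_n''}{(f_n')^2}\le0 . \]
Finally, $\tau_n(1-1/D_n)>1.1$.
\end{proof}

By induction, $v_n\in\mathcal K$ whenever $f_0,\dots,f_{n-1}$ are renormalizable. We have $\partial b_n=-D_nv_n(0)$ and $\partial\xi_n=-v_n(\xi_n)$. Therefore
\begin{equation}\label{xi}
\partial(\xi_n/b_n)\ge(D_n\xi_n/b_n-1)\,v_n(0)/b_n .
\end{equation}
Next, $\partial b_{n+1}=f_n'(b_n)(v_n(b_n)+\partial b_n)\le-f_n'(b_n)(D_n-1)v_n(0)$. Convexity gives $D_n-1\ge D_n(b_n-\xi_n)/b_n$, and~\eqref{mono} gives
\[ f_n'(b_n)/b_{n+1}\ge\log(b_{n-1}/b_{n+1})/(b_n-\xi_n). \]
Hence
\begin{equation}\label{tau}
\partial\log\tau_n\ge\bigl(\log(b_{n-1}/b_{n+1})-1\bigr)D_nv_n(0)/b_n>0 .
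\end{equation}

Now decrease $\lambda$ from $\lambda_\infty$ until one of $f_0,\dots,f_{n-1}$ stops being renormalizable. By~\eqref{tau}, the inequalities $b_{j+2}<b_{j+1}<d_j$ persist. So at that moment $\xi_j=b_j$ for some $j\le n$. If $j<n$, then $D_{j+1}=D_jf_j'(b_j)$ tends to $0$, contrary to Lemma~\ref{cone}. So $j=n$. Thus $\lambda_n$ is the first parameter below $\lambda_\infty$ at which $\xi_n=b_n$.

\subsection{The unstable eigenvalue}
Let $\Pi=\{\Re w<1/2\}$. Let $\mathcal B$ be the Banach space of pairs of bounded real-symmetric holomorphic functions on $\Pi$ which have limits at $\infty$. Represent a map with $f(0)=1$ by its pair $P=(P^-,P^+)$, which satisfies $P^-(0)=0$. Then
\[ (\Ren P)^\mp(w)=\tau(P)\,P^-\bigl(\log P^\pm(w-\log\tau(P))\bigr),\qquad P^+(-\log\tau(P))=1 . \]
Consider a pair of Pick type as above, with $\xi<1$, $\tau(P)>e$ and right branch holomorphic for $w<1$. By~\eqref{mono}, the sets $P^\pm(\Pi-\log\tau(P))$ lie in closed disks whose diameters are contained in $(0,e^{1/2})$. So their logarithms are relatively compact in $\Pi$, and $\Ren$ is an analytic operator near $P$.

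In particular, $\lambda\mapsto\Ren^nf_\lambda$ is an analytic curve in $\mathcal B$ near $\lambda_\infty$. Moreover, $\Ren^nf_{\lambda_\infty}\to H$ in $\mathcal B$. Indeed, the convergence is locally uniform by normality. It is uniform near $\infty$ because of~\eqref{stieltjes} and $P^+(-\infty)=P^-(-\infty)$.

\begin{lem}\label{spec}
The operator $D\Ren(H)$ has an algebraically simple eigenvalue $\delta>1$, and the rest of its spectrum lies in a smaller disk about $0$.
\end{lem}
\begin{proof}
Let $P^\pm$ be the branches of $H$ and $U=P^-(\Pi)\cup P^+(\Pi)$. Identify a variation $\dot P\in\mathcal B$ with the vector field $v=-\dot P^\pm\circ(P^\pm)^{-1}$ on $U$. If the scaling factor is frozen at $\tau$, then by~\eqref{var} the derivative of renormalization is
\[ \mathcal Lv(x)=\tau v(x/\tau)+G^*v(x),\qquad G^*v=\frac{v\circ G}{G'},\qquad G(x)=H(x/\tau). \]
The infinitesimal rescaling $P-P'$ is fixed by $\mathcal L$, and it is transverse to the hyperplane $\dot P^-(0)=0$. The operator $D\Ren(H)$ is $\mathcal L$ taken modulo this vector. So it suffices to prove the claim for $\mathcal L$.

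Let $\mathcal B'\subset\mathcal B$ consist of the fields whose restriction to $[0,1]$ is $C^1$, also across $\xi$, with the sum of the two norms. Since $U/\tau$ is relatively compact in $P^-(\Pi)$, the first term of $\mathcal L$ is a compact operator from $\mathcal B$ to $\mathcal B'$.

For even $k$ we have $G^k\circ P^\pm(w)=P^\pm(w-k\log\tau)$. By Koebe's theorem, $|(G^k)'|^{\pm1}\le Ck^C$ on $U$. By the chain rule, the nonlinearity of $G^k$ on $[0,1]$ is also polynomially bounded. So $G^*$ has spectral radius at most $1$ on both $\mathcal B$ and $\mathcal B'$. Outside the closed unit disk, therefore, $\mathcal L$ has only isolated eigenvalues of finite multiplicity, and all generalized eigenvectors lie in $\mathcal B'$.

In $\mathcal B'$ the cone $\mathcal K$ is closed and proper. Its interior consists of the fields with $v>0$ and $v'<0$ on $[0,1]$. A non-zero $v\in\mathcal K$ is analytic, hence positive, on $[0,\xi)$. By the formulas in the proof of Lemma~\ref{cone}, $\mathcal Lv>0$, and $\mathcal L^2v$ lies in the interior of $\mathcal K$. The same lemma shows that the spectral radius $\delta$ of $\mathcal L$ is at least $1.1$, so it exceeds the essential spectral radius.

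For a strongly positive operator with this property, the Krein--Rutman theorem~\cite{KR,N} states that $\delta$ is an algebraically simple eigenvalue, that it has an eigenvector $v_*$ in the interior of $\mathcal K$, and that the rest of the spectrum has smaller modulus.
\end{proof}

Let $X_*$ be the corresponding eigenvector of $D\Ren(H)$. Let $X_n=\partial\Ren^nf_\lambda$ at $\lambda_\infty$, and let $\Theta_n$ be its spectral coordinate along $X_*$.

\begin{lem}\label{growth}
We have $X_n/\Theta_n\to X_*$ and $\Theta_{n+1}/\Theta_n\to\delta$.
\end{lem}
\begin{proof}
We have $X_{n+1}=A_nX_n$ with $A_n\to D\Ren(H)$. Use a norm adapted to the spectral splitting. Suppose that, for some large $n$, the component of $X_n$ along $X_*$ is at least as large as the other component. Then this persists, and the conclusion follows.

Otherwise $\limsup\|X_n\|^{1/n}<\delta$. The same bound then holds for $\partial\log\tau_n$, and hence for $\partial\log b_n=-D_nv_n(0)/b_n$. We show that this is impossible.

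The rescaled fields $u_n(x)=v_n(b_nx)/b_n$ satisfy $u_{n+1}=\mathcal L_nu_n$, where $\mathcal L_n$ preserves $\mathcal K$ and $\mathcal L_nv_*\to\delta v_*$ in $C^1[0,1]$. So, for each $\varepsilon>0$, we have $\mathcal L_nv_*-(\delta-\varepsilon)v_*\in\mathcal K$ when $n$ is large. Since $u_n$ lies in the interior of $\mathcal K$ for $n\geq 1$, we get $u_n(0)\ge c(\delta-\varepsilon)^n$, a contradiction.
\end{proof}

\subsection{Scaling of the cascade}
Choose the sign of $X_*$ so that $\Theta_n>0$ for large $n$, and put
\[ \Gamma_n(t)=\Ren^nf_{\lambda_\infty-t/\Theta_n}. \]

\paragraph{The limit family.}
Take $\varepsilon$ with $(\delta-\varepsilon)^2>\delta+\varepsilon$. In an adapted norm, $\Ren$ is $(\delta+\varepsilon)$-Lipschitz near $H$, while $\|X_{j+1}\|\ge(\delta-\varepsilon)\|X_j\|$ for large $j$. Let $\Delta=\lambda_\infty-\lambda$. The errors $e_j=\Ren^jf_\lambda-\Ren^jf_{\lambda_\infty}-\Delta X_j$ satisfy
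\[ \|e_{j+1}\|\le(\delta+\varepsilon)\|e_j\|+C(\|\Delta X_j\|+\|e_j\|)^2 . \]
By induction, $\|e_j\|\le C\|\Delta X_j\|^2$ as long as $\|\Delta X_j\|$ is small. Use this at $j=n-k$ and apply $\Ren^k$. For small complex $t$ we get
\[ \limsup_{n\to\infty}\|\Gamma_n(t)-\Ren^k(H+t\delta^{-k}X_*)\|\le C\Bigl(\frac{\delta+\varepsilon}{(\delta-\varepsilon)^2}\Bigr)^k . \]
So $\Gamma_n$ converges near $0$ to an analytic curve $\Gamma$, which does not depend on the family. It satisfies $\Gamma(0)=H$, $\Gamma'(0)=X_*$ and $\Gamma(\delta t)=\Ren\Gamma(t)$.

Continue $\Gamma$ along the positive axis by this equation. Let $t_*\in(0,\infty]$ be the first parameter at which the critical point $\xi(\Gamma(t))$ reaches $1$. For $t<t_*$ and large $n$, the parameter $\lambda_\infty-t/\Theta_n$ lies in $(\lambda_n,\lambda_\infty]$. So $\tau(\Gamma(t))$ is non-decreasing by~\eqref{tau}, and $\Ren$ is analytic near $\Gamma(t)$. Hence $\Gamma$ is analytic on $[0,\delta t_*)$, and $\Gamma_n\to\Gamma$ in $C^1$ on compact subintervals.

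On compact subsets of $[0,t_*)$, and up to $t_*$ if it is finite, we have
\begin{equation}\label{speed}
v_n(0)/b_n\ge c\,\Theta_n\qquad\mbox{for large } n,
\end{equation}
whenever $\lambda>\lambda_n$. To see this for small $t$, note that on $[0,1]$ the field $\Theta_n\Gamma_n'(t)$ is $u_n$ plus a bounded multiple of $\partial\log b_n$. So it is $O(u_n(0))$, while $\Gamma_n'(t)$ is close to $X_*\neq0$. For larger $t$, go back a bounded number of levels and use Lemma~\ref{cone}.

\paragraph{End of the proof.}
Suppose that $t_*=\infty$. Then $\Gamma(t)$ is infinitely renormalizable and of infinite criticality for every $t>0$. By Theorem~\ref{A}, $\tau(\Gamma(\delta^kt))\to\tau$. But $\tau(\Gamma(t))$ is non-decreasing, equals $\tau$ at $t=0$, and has a positive derivative there by~\eqref{tau} and~\eqref{speed}. This contradiction shows that $t_*$ is finite.

By~\eqref{xi}, \eqref{speed} and $D_n>e-1$, the function $\xi(\Gamma(t))$ crosses the value $1$ at $t_*$ with a positive derivative. So the first crossing for $\Gamma_n$ occurs at $t_*+o(1)$. In other words,
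\[ \lambda_\infty-\lambda_n=\frac{t_*+o(1)}{\Theta_n}. \]
Theorem~\ref{B} now follows from Lemma~\ref{growth}.

\end{document}
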